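# A short proof of diffusion and superdiffusion for lattice walks with stored momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crane, Ledger and Tóth used the resolvent method to bound the Laplace transform of the mean-square displacement in two lattice models of colliding particles. We give a short, self-contained proof of their bounds that works directly in time. It uses an energy identity, Bessel's inequality and, in one dimension, the growth of the virial. The proof also gives more: the superdiffusive lower bounds hold at every large time, the one-dimensional Laplace exponent improves from $9/4$ to $7/3$, and planar superdiffusivity holds without any anisotropy assumption.

## 1. Models and results

Let $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$ and $\Omega=\mathcal E^{\mathbb Z^d\cup\{\star\}}$. A configuration $\omega\in\Omega$ records an arrow $\omega(x)$ at each site, as seen from a walker, and an arrow $\omega(\star)$ in the walker's hand. Fix a probability vector $p=(p_1,\dots,p_d)$. Under the measure $\pi$ the arrows are independent, and each equals $e_i$ or $-e_i$ with probability $p_i/2$ apiece.

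The swap $\sigma$ exchanges $\omega(0)$ and $\omega(\star)$. For $e\in\mathcal E$, the step $\tau_e$ keeps the hand arrow and sets $(\tau_e\omega)(x)=\omega(x+e)$. The step along the hand arrow is $\tau_\star\omega=\tau_{\omega(\star)}\omega$. All these maps are $\pi$-preserving bijections; for $\tau_\star$, condition on the hand arrow.

Fix $\varepsilon>0$. Start with $\eta_0\sim\pi$, and apply each of the following *moves* $T$ at the rings of its own independent Poisson clock, of rate $r_T$. Here $\alpha,\beta$ range over $\{0,1\}$.

* *Noise moves:* each $\sigma^\alpha\tau_e\sigma^\beta$, at rate $\varepsilon/(8d)$.
* *Directed moves:* in model $\mathrm{M1}_\varepsilon$, the move $\sigma\tau_\star$ at rate $1$; in model $\mathrm{M2}_\varepsilon$, each $\sigma^\alpha\tau_\star\sigma^\beta$ at rate $1/4$.

The resulting process $\eta_t$ is stationary. Its generator $Gf=\sum_T r_T(f\circ T-f)$ is bounded on $L^2(\pi)$. The walker starts at $X_0=0$. It is displaced by $e$ in a noise move, and by the arrow it carries during the step in a directed move. Put
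$$E(t)=\mathbb E|X_t|^2,\qquad \widehat E(\lambda)=\int_0^\infty e^{-\lambda t}E(t)\,dt .$$
All statements apply to both models. Constants $c,C>0$ may change from line to line; in our results they depend only on $d$ and $\varepsilon$.

### Previous results

The main result of Crane, Ledger and Tóth is the following [CLT, Theorems 1.7, 1.10 and 1.11]. (Their separate Theorem 1.6, on $d=1$ with $\varepsilon=0$, is not our subject.)

**Theorem A.** *For all small $\lambda>0$:*

1. *If $d\ge3$, then $c\lambda^{-2}\le\widehat E(\lambda)\le C\lambda^{-2}$. Moreover $ct\le E(t)\le Ct$ for large $t$.*
2. *If $d=1$, then $c\lambda^{-9/4}\le \widehat E(\lambda)\le C\lambda^{-5/2}$.*
3. *If $d=2$, then $\widehat E(\lambda)\le C\lambda^{-2}\log(1/\lambda)$. If also $p=(1,0)$ or $(0,1)$, then $\widehat E(\lambda)\ge c\lambda^{-2}\sqrt{\log(1/\lambda)}$.*

To my knowledge these are the best known bounds for these models, and the proof in [CLT] is the only one. It adapts the resolvent method of [LQSY, TTV, TV]. Sharper results for other superdiffusive models have been obtained by longer multiscale arguments, for example in [ABK, N].

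### What is new

**Theorem B.** *For all large $t$ and all small $\lambda>0$:*

1. *If $d\ge3$, then $\varepsilon t\le E(t)\le Ct$.*
2. *If $d=1$, then $ct^{5/4}\le E(t)\le Ct^{3/2}$, and $\widehat E(\lambda)\ge c\lambda^{-7/3}$.*
3. *If $d=2$, then $E(t)\le Ct\log t$. If also $p=(1,0)$ or $(0,1)$, then $E(t)\ge ct\sqrt{\log t}$.*
4. *If $d=2$, then $E(t)\ge ct\log\log t$ for every $p$.*

Since $E$ is nonnegative and locally bounded, integrating parts 1–3 against $e^{-\lambda t}$ gives all of Theorem A. Three conclusions go beyond [CLT].

* The superdiffusive lower bounds hold at every large time.
* The exponent $7/3$ corresponds to the $t^{4/3}$ scaling of the true self-avoiding walk [T]. We do not prove a matching upper bound.
* Part 4 proves the bound left open after Theorem 1.11 of [CLT].

The main contribution is the simpler proof. The original uses Yaglom reversibility, a variational formula for the resolvent, a coupling with a sticky random walk, a second coupling with a two-defect walk in $2d$ dimensions, and a constrained optimisation in Fourier space. None of these is needed here. Sections 2–5 prove parts 1–3, and hence Theorem A. Section 6 is needed only for part 4.

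**Credit.** Linear test functions come from the resolvent method, as in [TTV, TV, CLT]. The two-component test function of Section 6 follows the approach of [TV], as [CLT] suggests. Lemma 3 is a time-domain counterpart of the variational bound used there, and is a version of Mazur's inequality [M] for an almost conserved quantity. Inequality (4) is the classical bound on effective resistance in $\mathbb Z^d$; see [LP]. Section 4 uses Clausius's virial to prove one direction of the familiar scaling heuristic $t\approx L^{3/2}$ for the true self-avoiding walk.

## 2. Two lemmas

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of real $L^2(\pi)$. Define a seminorm by
$$[f]^2=\sum_T r_T\|f\circ T-f\|^2=-2\langle f,Gf\rangle .$$
It satisfies
$$\|f\circ S-f\|\le C[f]\quad\text{for }S=\tau_e,\ \sigma,\ \tau_\star,\qquad\text{and}\qquad [f\circ\sigma]\le C[f]. \tag{1}$$
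Indeed, $\tau_e$ and $\sigma\tau_e$ are moves, $\|f\circ\sigma-f\|=\|f\circ\sigma\tau_e-f\circ\tau_e\|$, and $|f\circ\tau_\star-f|\le\sum_e|f\circ\tau_e-f|$ pointwise. Finally, $[f\circ\sigma]\le[f]+C\|f\circ\sigma-f\|$.

Let $\xi_x=e_1\cdot\omega(x)$ for $x\in\mathbb Z^d\cup\{\star\}$. The drift of $e_1\cdot X_t$ is $\phi(\eta_t)$, where $\phi=\xi_\star$ in $\mathrm{M1}_\varepsilon$ and $\phi=(\xi_\star+\xi_0)/2$ in $\mathrm{M2}_\varepsilon$. Set
$$\Lambda(t)=\mathbb E\Big(\int_0^t\phi(\eta_s)\,ds\Big)^2,\qquad m_t=\int_0^te^{sG}\phi\,ds,$$
so that $\dot m_t=\phi+Gm_t$. The martingale $e_1\cdot X_t-\int_0^t\phi(\eta_s)\,ds$ has jumps of size at most $1$, at rate at most $1+\varepsilon$. By the triangle inequality,
$$\Big|\sqrt{\mathbb E(e_1\cdot X_t)^2}-\sqrt{\Lambda(t)}\Big|\le\sqrt{(1+\varepsilon)t}. \tag{2}$$

**Lemma 1 (energy identity).**
$$\Lambda(t)=2\int_0^t\langle\phi,m_s\rangle\,ds=\|m_t\|^2+\int_0^t[m_s]^2\,ds. \tag{3}$$

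*Proof.* By stationarity, $\Lambda(t)=2\int_0^t\int_0^s\langle\phi,e^{rG}\phi\rangle\,dr\,ds$, which is the first equality. Substituting $\phi=\dot m_s-Gm_s$ gives the second. ∎

Put
$$R(L)=\begin{cases}L,&d=1,\\ \log(1+L),&d=2,\\ 1,&d\ge3.\end{cases}$$
For $h\in\ell^2(\mathbb Z^d)$, write $\|\nabla h\|_2^2=\sum_{z,e}(h(z+e)-h(z))^2$. Then
$$|h(y)-h(0)|^2\le CR(|y|)\,\|\nabla h\|_2^2 . \tag{4}$$
To see this for $y\neq0$, apply Fourier inversion, Cauchy–Schwarz and Parseval, together with
$$\int_{[-\pi,\pi]^d}\frac{|e^{iq\cdot y}-1|^2}{\sum_j|e^{iq_j}-1|^2}\,dq\le C\int_{[-\pi,\pi]^d}\min(|y|^2,|q|^{-2})\,dq\le CR(|y|).$$

**Lemma 2.** *Let $f\in L^2(\pi)$, let $L\ge1$, and let $w:\mathbb Z^d\to\mathbb R$ be odd and finitely supported. Then*
$$|\langle f,\phi\rangle|\le C\Big(\sqrt{R(L)}\,[f]+L^{-d/2}\|f\|\Big), \tag{5}$$
$$\Big|\Big\langle f,\ \xi_\star\sum_xw(x)\xi_x\Big\rangle\Big|\le C[f]\Big(\sum_xR(|x|)\,w(x)^2\Big)^{1/2}. \tag{6}$$

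*Proof.* The swap exchanges $\xi_\star$ and $\xi_0$. It fixes $\sum_xw(x)\xi_x$, because $w(0)=0$. Since $[f\circ\sigma]\le C[f]$, it suffices to prove both bounds with $\xi_0$ in place of $\phi$ and $\xi_\star$.

For (5), put $h(z)=\langle f,\xi_z\rangle$, so that
$$h(z+e)-h(z)=\langle f\circ\tau_{-e}-f,\ \xi_z\rangle .$$
The $\xi_z$ are orthogonal and have norm at most $1$. Bessel's inequality and (1) therefore give $\|h\|_2\le\|f\|$ and $\|\nabla h\|_2\le C[f]$. By the first bound, some $y$ with $|y|\le L$ has $|h(y)|\le CL^{-d/2}\|f\|$. Applying (4) at this $y$ gives (5).

For (6), put $h_x(z)=\langle f,\xi_z\xi_{z+x}\rangle$ for $x\ne0$. Products over different unordered pairs of distinct sites are orthogonal, and each pair has the form $\{z,z+x\}$ in exactly two ways. So Bessel's inequality gives, as before, $h_x\in\ell^2$ and
$$\sum_{x\neq0}\|\nabla h_x\|_2^2\le C[f]^2 .$$
Since $w$ is odd and $h_{-x}(0)=h_x(-x)$,
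$$\Big\langle f,\ \xi_0\sum_xw(x)\xi_x\Big\rangle=\sum_{x\ne0}w(x)h_x(0)=\frac12\sum_{x\ne0}w(x)\big(h_x(0)-h_x(-x)\big).$$
Apply (4) to each difference, and then Cauchy–Schwarz in $x$. ∎

## 3. The upper bounds and the diffusive lower bound

**Upper bounds.** Let $t\ge1$ and $\Lambda^*=\max_{s\le t}\Lambda(s)$. By (3), $\|m_s\|\le\sqrt{\Lambda^*}$ for $s\le t$, and $\int_0^t[m_s]\,ds\le\sqrt{t\Lambda^*}$. Hence (3) and (5) give
$$\Lambda^*\le2\int_0^t|\langle\phi,m_s\rangle|\,ds\le C\sqrt{\Lambda^*}\,\Big(\sqrt{tR(L)}+tL^{-d/2}\Big).$$
Taking $L=\sqrt t$ yields $\Lambda^*\le CtR(\sqrt t)$. The same argument applies to every coordinate, so (2) gives
$$E(t)\le CtR(\sqrt t).$$
This proves all three upper bounds in Theorem B.

**Diffusive lower bound.** Condition on all the clocks. The configuration before each step is then a fixed $\pi$-preserving image of $\eta_0$, so each directed step has conditional mean zero. Thus $\mathbb E[X_t\mid\text{clocks}]=W_t$, the sum of the noise steps. The process $W$ is a simple random walk of rate $\varepsilon$, and Jensen's inequality gives
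$$E(t)\ge\mathbb E|W_t|^2=\varepsilon t .$$
This completes part 1.

## 4. The lower bounds in one dimension

Here the arrows are independent fair signs. A directed step moves one arrow in its own direction, so it increases the virial $\sum(\text{position})\times(\text{arrow})$ by one. We compare this steady growth with the size that stationarity allows.

Fix an integer $L\ge1$. Let $F:\mathbb Z\to\mathbb Z$ be the odd function with $F(x)=\min(x,(2L-x)_+)$ for $x\ge0$. Define the truncated virial $V_t$ by
$$Z(y,\omega)=F(y)\,\omega(\star)+\sum_xF(y+x)\,\omega(x),\qquad V_t=Z(X_t,\eta_t).$$

**The virial grows.** Swaps do not change $V$. Carrying an arrow $v$ from $y$ to $y+e$ changes $V$ by $v\,(F(y+e)-F(y))$, which has absolute value at most $1$. If $|y|<L$, this change is $ve$. That equals $1$ for a directed step, and averages to $0$ over the two directions of a noise step.

So $V$ has drift $1$ when $|X_s|<L$, and drift at least $-(1+\varepsilon)$ otherwise. Since $\mathbb EV_0=0$,
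$$\mathbb EV_t\ge t-(2+\varepsilon)\int_0^t\mathbb P(|X_s|\ge L)\,ds\ge t-\frac{C}{L^2}\int_0^tE(s)\,ds .$$

**Stationarity limits the virial.** Since $\eta_t\sim\pi$, we have $\mathbb EZ(0,\eta_t)=0$. Also, each increment $\delta_y=Z(y+1,\eta_t)-Z(y,\eta_t)$ is a sum of at most $4L+1$ independent fair signs, so $\mathbb E\delta_y^4\le CL^2$. Telescoping from $0$ to $X_t$, and then using the inequalities of Hölder and Chebyshev, we get
$$\begin{aligned}\mathbb EV_t&\le\sum_{k\ge1}\mathbb E\big[(|\delta_{k-1}|+|\delta_{-k}|)\mathbf 1_{\{|X_t|\ge k\}}\big]\le C\sqrt L\sum_{k\ge1}\mathbb P(|X_t|\ge k)^{3/4}\\&\le C\sqrt L\int_0^\infty\min\big(1,E(t)/r^2\big)^{3/4}\,dr\le C\sqrt{L\,E(t)} .\end{aligned}$$

**Conclusion.** For all $t\ge0$ and all integers $L\ge1$,
$$t\le C\sqrt{L\,E(t)}+\frac C{L^2}\int_0^tE(s)\,ds. \tag{7}$$

By Section 3, the integral is at most $Ct^{5/2}$ for $t\ge1$. Take $L=\lceil Bt^{3/4}\rceil$, with the constant $B$ so large that the last term of (7) is at most $t/2$. Then $E(t)\ge ct^2/L\ge ct^{5/4}$.

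For the Laplace bound, integrate (7) against the probability density $\lambda e^{-\lambda t}$. By Jensen's inequality,
$$\lambda^{-1}\le C\sqrt{L\lambda\widehat E(\lambda)}+CL^{-2}\widehat E(\lambda).$$
For $\lambda\le1$, take $L=\lceil\lambda^{-2/3}\rceil$ and put $z=\lambda^{7/3}\widehat E(\lambda)$. The inequality gives $1\le C(\sqrt z+z)$, so $z\ge c$. This completes part 2.

## 5. The lower bound in two dimensions

We test the equation $\dot m_t=\phi+Gm_t$ against an almost conserved quantity.

**Lemma 3.** *Let $\psi\in L^2(\pi)$ satisfy $\psi\circ\sigma=\psi$. Suppose that, for all $e\in\mathcal E$ and $f\in L^2(\pi)$,*
$$\|\psi\circ\tau_e-\psi\|\le K,\qquad |\langle f,\ \psi\circ\tau_\star^{-1}-\psi\circ\tau_\star\rangle|\le K[f].$$
*Then, for every $t\ge0$,*
$$t\,\langle\phi,\psi\rangle\le\sqrt{\Lambda(t)}\,\big(\|\psi\|+CK\sqrt t\,\big).$$

*Proof.* Consider a move $T=\sigma^\alpha\tau\sigma^\beta$, where $\tau$ is $\tau_e$ or $\tau_\star$, and put $g=f\circ\sigma^\alpha$. Since $\psi\circ\sigma=\psi$ and all the maps preserve $\pi$,
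$$\begin{aligned}\langle f\circ T-f,\psi\rangle&=\langle g\circ\tau-g,\psi\rangle\\&=\tfrac12\langle g,\ \psi\circ\tau^{-1}-\psi\circ\tau\rangle-\tfrac12\langle g\circ\tau-g,\ \psi\circ\tau-\psi\rangle .\end{aligned}$$
We have $\|\psi\circ\tau-\psi\|\le2dK$, so by (1) the last term has absolute value at most $CK[f]$. The first term cancels between the noise moves with $\tau=\tau_e$ and $\tau=\tau_{-e}$. For directed moves its absolute value is at most $K[g]\le CK[f]$. Summing over the moves gives $|\langle Gf,\psi\rangle|\le CK[f]$. Therefore
$$t\langle\phi,\psi\rangle=\langle m_t,\psi\rangle-\int_0^t\langle Gm_s,\psi\rangle\,ds\le\|m_t\|\,\|\psi\|+CK\int_0^t[m_s]\,ds ,$$
and (3) finishes the proof. ∎

Let $d=2$. By symmetry it suffices to treat $p=(1,0)$, so that $\omega(\star)=\xi_\star e_1$ with $\xi_\star=\pm1$. For large $t$, set
$$a=\sqrt{\log t},\qquad n(x)=1+\frac{|x_1|}a+|x_2|,\qquad u(x)=\Big(1-\frac{4\log n(x)}{a^2}\Big)_+ .$$
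The function $u$ is even, has $u(0)=1$, and vanishes where $n\ge t^{1/4}$. Take
$$\psi=\xi_\star+\sum_xu(x)\xi_x .$$
Then $\psi\circ\sigma=\psi$ and $\langle\phi,\psi\rangle=1$. From $\psi\circ\tau_e=\xi_\star+\sum_xu(x-e)\xi_x$ we get $\|\psi\circ\tau_e-\psi\|\le\|\nabla u\|_2$ and
$$\psi\circ\tau_\star^{-1}-\psi\circ\tau_\star=\xi_\star\sum_xw(x)\xi_x,\qquad w(x)=u(x+e_1)-u(x-e_1).$$
The function $w$ is odd, and $R(|x|)\le Ca^2$ on its support. By (6), Lemma 3 applies with
$$K^2=C\big(\|\nabla u\|_2^2+a^2\|w\|_2^2\big).$$

A unit step changes $n$ by at most $1$, and a horizontal step changes it by $1/a$. Since $n\ge1$,
$$|u(x+e)-u(x)|+a|w(x)|\le \frac{C}{a^2\,n(x)},$$
and the left side vanishes when $n(x)\ge t^{1/4}+1$.

For each integer $k\ge1$, at most $Cak$ sites satisfy $k\le n(x)<k+1$. Indeed, there are at most $2k$ choices of $x_2$, and each confines $|x_1|$ to an interval of length $a$. Hence
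$$K^2\le\frac C{a^4}\sum_{1\le k\le t^{1/4}+1}\frac{ak}{k^2}\le\frac Ca,\qquad\|\psi\|^2\le Ca\sqrt t\le \frac{Ct}a .$$
Lemma 3 gives $\Lambda(t)\ge cat$. By (2), $E(t)\ge ct\sqrt{\log t}$ for large $t$.

This completes part 3, and with it the proof of Theorem A. ∎

## 6. Extension to every planar arrow distribution

We now prove part 4. Let $d=2$ and assume, by symmetry, that $p_1\ge1/2$.

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For large $t$, set
$$\ell=\log\log\sqrt t,\qquad F(x)=x_1\,\chi\big(\ell^{-1}\log\log(3+|x|^2)\big),\qquad x\in\mathbb R^2 .$$
The function $F$ is odd, equals $x_1$ for $|x|\le1$, and vanishes for $|x|\ge t^{1/4}$. Write $\rho=2+|x|$. The first and second derivatives of $\log\log(3+|x|^2)$ are bounded by $C/(\rho\log\rho)$ and $C/(\rho^2\log\rho)$ respectively. Therefore
$$|\partial_iF|\le C,\qquad|\partial_i\partial_jF|\le \frac{C}{\ell\rho\log\rho}. \tag{8}$$
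The same bounds hold for first and second lattice differences of $F$.

Let $D_jF(x)=\frac12(F(x+e_j)-F(x-e_j))$ and $u=(D_1F,D_2F)$, so that $u(0)=e_1$. Take
$$\psi=e_1\cdot\omega(\star)+\sum_xu(x)\cdot\omega(x).$$
Then $\psi\circ\sigma=\psi$, $\langle\phi,\psi\rangle=p_1$ and $\|\psi\|^2\le C\sqrt t$. As in Section 5, $\|\psi\circ\tau_e-\psi\|^2\le\sum_x|u(x-e)-u(x)|^2$, and
$$\psi\circ\tau_\star^{-1}-\psi\circ\tau_\star=\sum_x\omega(\star)^{\mathsf T}H(x)\,\omega(x),\qquad H_{ij}=2D_iD_jF .$$

The matrix $H(x)$ is symmetric and is odd in $x$. The three matrices $\theta\theta^{\mathsf T}$ with $\theta\in\{e_1,e_2,e_1+e_2\}$ form a basis of the symmetric $2\times2$ matrices. So $H=\sum_\theta w_\theta\,\theta\theta^{\mathsf T}$, where each $w_\theta$ is odd and $|w_\theta|\le C|H|$. The last display becomes
$$\sum_\theta\big(\theta\cdot\omega(\star)\big)\sum_xw_\theta(x)\,\big(\theta\cdot\omega(x)\big).$$

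The proof of (6) used only that $\xi_x$ is a fixed centred function of $\omega(x)$ bounded by $1$. So (6) holds with $\theta\cdot\omega(x)$ in place of $\xi_x$, and it bounds each of these three terms. By (8), Lemma 3 applies with
$$K^2\le\frac C{\ell^2}\sum_{|x|\le t}\frac1{\rho^2\log\rho}\le\frac C\ell .$$
Thus $\Lambda(t)\ge c\,t\ell$, and (2) gives $E(t)\ge ct\log\log t$ for large $t$. This completes the proof of Theorem B. ∎
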